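\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Radiating perfect fluid stars and their collapse to black holes of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all timelike matchings between conformally flat perfect fluids, with positive density and non-zero boundary pressure, and Robinson-Trautman spacetimes with pure radiation. No symmetry is assumed, and the exterior is obtained in a closed form which is smooth across the horizon. We then classify the end states of initially untrapped FLRW stars that emit radiation, for every cosmological constant and every barotropic equation of state with $0<p<\rho$. Toroidal and higher genus stars always settle to an asymptotically AdS black hole, whose mass obeys a sharp lower bound. Spherical stars have an exact black hole threshold, with an explicit mass scaling exponent. We also construct perfect fluid sources for Kinnersley's photon rocket which have no Killing vectors and collapse to black holes.
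\\\\
Keywords: Gravitational collapse; Radiating stars; Junction conditions; Topological black holes
\end{abstract}

\section{Introduction}

Exact models of black hole formation are usually built, following Oppenheimer and Snyder \cite{OS}, by joining a fluid interior to an exterior solution of Einstein's equations. With a cosmological constant $\Lambda<0$, the horizon can be a torus or a surface of higher genus. Models of this kind with vacuum exteriors were given in \cite{SM,MNT}, and toroidal black holes formed by radiation alone were studied in \cite{Sen}.

A star that radiates needs a non-vacuum exterior. In spherical symmetry, Fayos et al.\ \cite{FJLS} obtained the conditions for matching to the Vaidya metric. The models with a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) interior, $\Lambda=0$ and $p=\gamma\rho$ were classified in \cite{FST}, and we claim nothing new about that case. Mena and Oliveira \cite{MO} extended the matching conditions to $\Lambda\neq0$ and to planar and hyperbolic symmetry. For $\Lambda<0$, they obtained collapse to trapped surfaces for flat spherical interiors with $0<\gamma<1$, and for toroidal and higher genus interiors with $\gamma=1/3$. To our knowledge these results have not been extended since.

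Three questions remain. The first is what happens for other equations of state and for $\Lambda>0$, since the analysis in \cite{MO} rests on explicit scale factors.

The second concerns the final state. The black hole models of \cite{MO} absorb radiation and their mass diverges. We show below that this happens at a finite advanced time and makes the exterior singular at every radius, so that it never settles down. A star that emits radiation avoids this problem, but it leaves the Vaidya chart on reaching the horizon. Extensions of the spherical Vaidya metric go back to Israel \cite{Israel}, see also \cite{FMS,NL}, and were applied to radiating shells in \cite{PL}. They require the mass function to be supplied beyond the horizon. We use coordinates of Israel's type, and let the interior supply it.

The third is whether the symmetry assumed in \cite{MO} is necessary. The Vaidya metrics form a small part of the Robinson-Trautman family, which also contains Kinnersley's accelerating photon rocket \cite{Kin,Pod}. Thin shell sources for the rocket were found recently \cite{Le}, but we know of no perfect fluid source. For static exteriors to FLRW, Mars \cite{Mars} showed that the matching conditions themselves force the boundary to be round, and we look for rigidity in the same spirit.

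We answer the three questions as follows. Section 2 describes the two families of spacetimes. In Section 3, we solve the matching problem between them without symmetry assumptions (Theorem \ref{match}). In Section 4, we classify the end states of emitting FLRW stars (Theorem \ref{fate}), estimate their final mass (Theorem \ref{mass}), construct collapse without symmetry (Theorem \ref{rocket}) and treat absorbing stars (Proposition \ref{incoming}). Section 5 summarises the results and their limitations.

Units are chosen so that Einstein's equations read $G+\Lambda g=T$, and a dot denotes $d/dt$.

\section{The spacetimes to be matched}

\subsection{The interior: conformally flat perfect fluids}\label{secint}

Consider a perfect fluid solution $g^-$ with velocity $U$, density $\rho>0$ and pressure $p=w\rho$, where $w\neq-1$. We use the following classical fact \cite{Stephani,Exact}. The metric is conformally flat if and only if $U$ is (locally) orthogonal to the level sets of a time function $t$ such that:
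\begin{itemize}
\item each slice, with metric $\hat g$ and connection $D$, has constant curvature $K(t)$;
\item $\nabla_XU=H(t)X$ for all $X$ tangent to the slices;
\item the Hessian $D^2N$ of the lapse $N$ is proportional to $\hat g$.
\end{itemize}
Moreover, any metric with these three properties has an Einstein tensor of perfect fluid form. The Hamiltonian constraint and the Raychaudhuri equation give
\begin{equation}\label{efe}
\rho+\Lambda=3(H^2+K),\qquad D^2N=\lambda\hat g,\qquad \lambda=\dot H+\tfrac12B\rho-KN,
\end{equation}
where $B=N(1+w)$. Thus $\rho$ depends only on $t$. By Euler's equation $Dp=-(\rho+p)D\ln N$, so does $B$.

The FLRW metrics have $N=1$, $H=\dot a/a$ and $K=k/a^2$. We write them as
\begin{equation}\label{flrw}
g^-=-dt^2+a^2(t)\left(dR^2+f^2(R)\,h_b\right),\qquad f'^2=b-kf^2,\quad f''=-kf,
\end{equation}
where $h_b$ is a 2-metric of constant curvature $b$. For spheres ($b=1$), $f=\sin R$, $R$ or $\sinh R$ according as $k=1,0,-1$. For tori ($b=0$), $f=1$ if $k=0$ and $f=e^R$ if $k=-1$. For higher genus ($b=-1$), $k=-1$ and $f=\cosh R$. The field equations are
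\begin{equation}\label{fried}
\dot a^2+k=\frac{\rho+\Lambda}{3}a^2,\qquad \ddot a=-\frac{(1+3w)\rho-2\Lambda}{6}\,a,\qquad \dot\rho=-3H(1+w)\rho .
\end{equation}

\subsection{The exterior: Robinson-Trautman spacetimes}

Let $h=h(u)$ be a family of mutually conformal 2-metrics, with Gaussian curvature $K_h$. The Robinson-Trautman metrics with aligned pure radiation are \cite{Exact,GP}
\begin{equation}\label{rt}
\begin{split}
g^+&=-\chi\,du^2-2\,du\,dr+r^2h,\\
\chi&=K_h+r\,\partial_u\ln\sqrt{\det h}-\frac{2m(u)}{r}-\frac{\Lambda}{3}r^2,
\end{split}
\end{equation}
with $r>0$. For any $h$ and $m$, they solve Einstein's equations with $T^+=r^{-2}\Phi\,du^2$, where $\Phi$ does not depend on $r$. The radiation travels along the $r$-lines, which we call rays, and the square of the Weyl tensor is $48m^2/r^6$. We allow $u$ to increase or decrease to the future. In the second case, $v=-u$ is an advanced time.

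If $K_h$ depends only on $u$, we say that \eqref{rt} is of Kinnersley type. For $K_h=1$ it is the photon rocket \cite{Kin,Pod}. If $h=h_b$ is independent of $u$, it is the generalised Vaidya metric of \cite{MO}. If in addition $m$ is constant, it is the Kottler metric.

\section{The matching conditions}

Let the fluid be bounded by a smooth timelike hypersurface $\sigma$ on which $p\neq0$. Two metrics match across $\sigma$ if they induce the same first and second fundamental forms on it. By the Gauss-Codazzi equations, this implies $T^-(n,\cdot)=T^+(n,\cdot)$, where $n$ is the unit normal \cite{MS}. We denote by $S_t$ the sections of $\sigma$ of constant $t$, assumed connected, and by $q$ their metric.

\subsection{Necessary conditions}

Suppose that $g^-$ matches a metric \eqref{rt}. Write $n=\Gamma(e+VU)$, where $e$ is a unit normal to $S_t$ in its slice, $|V|<1$ and $\Gamma=(1-V^2)^{-1/2}$. The vector dual to $T^-(n,\cdot)$ is
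$$
\Gamma(p\,e-\rho VU)\neq0 .
$$
It must be parallel to the rays, hence null, so $\rho V=\pm p$. Reversing $n$ and $e$ if necessary, we have $V=-w$. Therefore $|w|<1$, and the vectors
\begin{equation}\label{LZ}
L=U+e,\qquad Z=N(U-we)=NU+(N-B)e
\end{equation}
are tangent to the rays and to $\sigma$, respectively. Both are orthogonal to $S_t$, and
\begin{equation}\label{prod}
Z(t)=1,\qquad g(Z,Z)=-B(2N-B),\qquad g(L,Z)=-B .
\end{equation}
Since $g(L,n)=\Gamma(1+w)$, we also obtain, on $\sigma$,
\begin{equation}\label{flux}
T^+=\frac{p}{1+w}\,L^\flat\otimes L^\flat,\qquad T^+(Z,Z)=NBp .
\end{equation}

As $S_t$ is orthogonal to the rays, it lies in a hypersurface $u=u(t)$. Write $L=\theta\,\partial_r$. Then \eqref{prod} gives $\theta\dot u=B$, so $\theta$ is a non-vanishing function of $t$ alone.

For $X,Y$ tangent to $S_t$, the quantity $g(\nabla_XL,Y)=-g(L,\nabla_XY)$ is determined by the fundamental forms of $\sigma$, so it is the same on both sides. Computing it inside and outside gives
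$$
Hq(X,Y)+\hat g(D_Xe,Y)=\frac{\theta}{r}\,q(X,Y).
$$
Hence $S_t$ is umbilic in its slice: $D_Xe=cX$. The Codazzi equation in a space of constant curvature shows that $c=c(t)$. It follows that $r$ equals a function $r_\sigma(t)$ on $\sigma$, and that
\begin{equation}\label{theta}
\vartheta:=H+c=\theta/r_\sigma\neq0 .
\end{equation}

So $S_t$ is a surface of constant $u$ and $r$. The remaining two coordinates of \eqref{rt} are then constant along $Z$, and $h=q/r_\sigma^2$. Finally, $g(Z,Z)=-\chi\dot u^2-2\dot u\dot r_\sigma$ fixes $\chi$ on $\sigma$, and with it $m$. Thus, for a given function $r_\sigma$, there is at most one exterior along the rays that meet $\sigma$.

\subsection{Construction of the exterior}

Conversely, suppose that the $S_t$ are umbilic and that the vector $Z$ in \eqref{LZ} is tangent to $\sigma$. We now allow $\vartheta=H+c$ to vanish. Choose coordinates $x^1,x^2$ on $S_t$ which are constant along $Z$, and set
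$$
\nu=e(N)+(N-B)H,\qquad \beta=N\vartheta-Bc .
$$
From \eqref{LZ}, $\partial_tq=2\beta q$.

We need the evolution of $\vartheta$. Along $NU$, the metric $\hat g$ changes conformally at the rate $2NH\hat g$. This contributes $He(N)-NHc$ to $\dot c$. In addition, $S_t$ moves in the slice with normal speed $N-B$, whose Hessian on $S_t$ is $(\lambda-c\,e(N))q$. By the variation formula for the shape operator, this contributes $-\lambda+c\,e(N)-(N-B)(c^2+K)$. Adding $\dot H$ from \eqref{efe}, we get
\begin{equation}\label{key}
\begin{split}
\dot\vartheta&=\vartheta\big(e(N)-Nc\big)+B\big(c^2+K-\tfrac12\rho\big)\\
&=(\nu-\beta)\vartheta-\tfrac16B(\rho-2\Lambda).
\end{split}
\end{equation}

Now define
\begin{equation}\label{ext}
\begin{split}
g^+&=-A\,dt^2-2B\,dt\,ds+(1+\vartheta s)^2q,\\
A&=B(2N-B)+2B\nu s-\frac{B^2s^2}{3}\left(\frac{\rho}{1+\vartheta s}+\Lambda\right),
\end{split}
\end{equation}
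where the interior quantities are evaluated at the point $(t,x)$ of $\sigma$. The domain is $1+\vartheta s>0$, with $s\geq0$ if $e$ points out of the fluid (emission) and $s\leq0$ otherwise (absorption). This is a smooth Lorentzian metric, also where $\vartheta=0$.

We first check that it matches $g^-$ at $s=0$. By \eqref{prod}, the first fundamental forms agree, and $\partial_s$ is identified with $L$. Since $L$ is transverse to $\sigma$, it remains to compare $g(L,\nabla_XY)$ for coordinate vectors $X,Y$ of $\sigma$. Inside, $\nabla_XL=\vartheta X$ for $X$ tangent to $S_t$. Also, $\nabla_ZL$ is orthogonal to $L$ and $-g(\nabla_ZL,U)=g(e,\nabla_ZU)=\nu$, so $\nabla_ZL-\nu L$ is tangent to $S_t$. The angular, mixed and $tt$ components of $g(L,\nabla_XY)$ are therefore
$$
-\vartheta q,\qquad 0,\qquad -\dot B+B\nu .
$$
Outside, they are $-\frac12\partial_s[(1+\vartheta s)^2q]$, $0$ and $-\dot B+\frac12\partial_sA$. These take the same values at $s=0$.

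Next we check the field equations. On an interval where $\vartheta\neq0$, choose any positive function $r_\sigma(t)$ and put
\begin{equation}\label{change}
\theta=r_\sigma\vartheta,\qquad r=r_\sigma+\theta s,\qquad \dot u=\frac{B}{\theta},\qquad h=\frac{q}{r_\sigma^2},\qquad m=\frac{\rho\,r_\sigma^3}{6}.
\end{equation}
Then $g^+=-\chi\,du^2-2\,du\,dr+r^2h$, with
$$
\chi=\frac{\theta^2}{B^2}A-\frac{2\theta}{B}(\dot r_\sigma+\dot\theta s).
$$
Write $j=\dot r_\sigma/r_\sigma$ and substitute \eqref{key}. The terms containing $\nu$ cancel, leaving
$$
\chi=\frac{\theta^2(2N-B)-2\theta\beta r_\sigma}{B}+\frac{2\theta}{B}(\beta-j)r+\frac{\rho r_\sigma^2}{3}\Big(1-\frac{r_\sigma}{r}\Big)-\frac{\Lambda}{3}(r^2-r_\sigma^2).
$$
The first fraction equals $r_\sigma^2(c^2-H^2)$. Using \eqref{efe}, we obtain
\begin{equation}\label{chi}
\chi=r_\sigma^2(K+c^2)+\frac{2\theta}{B}(\beta-j)\,r-\frac{2m}{r}-\frac{\Lambda}{3}r^2 .
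\end{equation}
By the Gauss equation, $r_\sigma^2(K+c^2)=K_h$. Since $\partial_th=2(\beta-j)h$, the metrics $h$ are mutually conformal and the coefficient of $r$ is $\partial_u\ln\sqrt{\det h}$. So \eqref{ext} is of the form \eqref{rt}, and different choices of $r_\sigma$ only give different coordinates. By \eqref{flux},
\begin{equation}\label{T}
T^+=\frac{NBp}{(1+\vartheta s)^2}\,dt^2 .
\end{equation}
If $\vartheta$ does not vanish on any interval, Einstein's equations with the source \eqref{T} hold everywhere by continuity.

Suppose that $p$ is constant on each $S_t$. Then so are $N=B/(1+w)$ and $\beta$, and we can choose $r_\sigma$ with $j=\beta$, which makes $h$ independent of $u$. This always happens if $S_t$ is a closed orientable surface of positive genus. Indeed, $K+c^2\leq0$ by the Gauss-Bonnet theorem, and the Hessian of $N$ on $S_t$ is pure trace. Bochner's formula then gives
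$$
\frac12\int_{S_t}(\Delta_qN)^2=(K+c^2)\int_{S_t}|dN|_q^2\leq0,
$$
so $N$, and hence $p$, is constant on $S_t$. We have proved:

\begin{thm}\label{match}
Let a conformally flat perfect fluid, as in Section \ref{secint}, be bounded by a timelike hypersurface $\sigma$ on which $p\neq0$. It can be matched across $\sigma$ to a Robinson-Trautman metric \eqref{rt} if and only if:
\begin{itemize}
\item[(a)] the sections $S_t$ are umbilic in the slices;
\item[(b)] they move relative to the fluid with velocity $-(p/\rho)e$, where $e$ is one of their two unit normals;
\item[(c)] $\vartheta\neq0$.
\end{itemize}
Along the rays that meet $\sigma$, the exterior is unique, of Kinnersley type, and given by \eqref{ext} and \eqref{T}. It is a generalised Vaidya metric if the interior is FLRW, or if the $S_t$ are closed orientable surfaces of positive genus.

If (a) and (b) hold and $\vartheta$ does not vanish on any interval, then \eqref{ext} is a smooth pure radiation solution matched to the fluid, including at the zeros of $\vartheta$.
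\end{thm}

\begin{remark}
By \eqref{T}, the exterior satisfies the weak energy condition exactly when $p>0$ on $\sigma$. In particular, the exterior of the toroidal example with $\gamma=-2/3$ in \cite[Proposition 1]{MO} violates it. That example has $\dot u<0$, whereas the energy condition was applied there in the form valid for $\dot u>0$.
\end{remark}

\subsection{Case of an FLRW interior}

Here the speed in (b) depends only on $t$. The $S_t$ are thus parallel umbilic surfaces of the comoving space, so the fluid occupies a region $R\leq R(t)$ in one of the charts \eqref{flrw}, up to the orientation of $R$. The symmetric ansatz of \cite{MO} therefore covers all Robinson-Trautman exteriors.

Write $e=-\varepsilon a^{-1}\partial_R$, with $\varepsilon=-1$ for emission and $\varepsilon=1$ for absorption. Choosing $r_\sigma=af$, we have $h=h_b$ and
\begin{equation}\label{conds}
\dot R=\frac{\varepsilon w}{a},\qquad \theta=\dot af-\varepsilon f',\qquad \dot u=\frac{1+w}{\theta},\qquad \chi|_\sigma=f'^2-\dot a^2f^2,
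\end{equation}
in agreement with \cite{FJLS,MO}. Equations \eqref{key} and \eqref{change} give
\begin{equation}\label{ode}
\frac{d}{dt}(\mu\theta)=-\frac{\mu}{6}(1+w)\,r_\sigma(\rho-2\Lambda),\qquad \frac{\dot m}{m}=-\frac{3w\theta}{r_\sigma},
\end{equation}
where $\mu=\exp\int wH\,dt$. These two identities will take the place of explicit solutions of \eqref{fried}.

\section{Analysis of the matched spacetimes}

Fix any $\Lambda$ and any smooth equation of state $p=p(\rho)$ with $0<p<\rho$ for all $\rho>0$. The dominant energy condition then holds on both sides of $\sigma$. Take a solution of \eqref{fried} with maximal future interval $[0,t_*)$. We assume that the boundary starts at $R(0)=R_0$ and is untrapped there, in the sense that
\begin{equation}\label{untrapped}
f'(R_0)>|\dot a(0)|\,f(R_0).
\end{equation}
For $b\leq0$, this forces $k=-1$ and $\Lambda<0$. For $b=1$, it implies $f'>0$ on $[0,R_0]$. We set $u(0)=0$ and
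$$
I(t)=\int_t^{t_*}\frac{w}{a}\,dt,\qquad R_c=I(0)\in(0,\infty].
$$

We say that an emitting star \emph{collapses to a black hole} if there is a time $t_H<t_*$ with the following properties.
\begin{itemize}
\item[(B1)] The rays emitted before $t_H$ reach $r=\infty$, and their retarded times fill $[0,\infty)$. As $u\to\infty$ at fixed $r$, the exterior tends to the Kottler metric of mass $M=m(t_H)>0$. The error is $O(e^{-2\kappa u})$, where $\kappa>0$ is the surface gravity.
\item[(B2)] Outside the star, the event horizon is the null hypersurface $t=t_H$, and the metric is smooth across it.
\item[(B3)] For $t>t_H$, the surfaces $S_t$ are future trapped and their rays end at a curvature singularity $r=0$.
\end{itemize}

The results of this section are the following.

\begin{thm}\label{fate}
Consider an emitting FLRW star satisfying \eqref{untrapped}. If it is toroidal or of higher genus, it collapses to a black hole. If it is spherical, there are four cases.
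\begin{itemize}
\item[(a)] If $R_0<R_c$, it evaporates completely at a finite retarded time, with bounded curvature.
\item[(b)] If $R_0=R_c$ and $t_*<\infty$, it ends in a naked singularity: every $S_t$ is visible from infinity, while $\rho\to\infty$ and $m\to0$ at a finite retarded time.
\item[(c)] If $R_0>R_c$ and $t_*<\infty$, it collapses to a black hole.
\item[(d)] If $R_0\geq R_c$ and $t_*=\infty$, it exists forever and every $S_t$ is visible from infinity. This requires $\Lambda\geq0$.
\end{itemize}
\end{thm}

\begin{thm}\label{mass}
(i) If $p\leq\gamma\rho$, the toroidal and higher genus black holes of Theorem \ref{fate} satisfy
\begin{equation}\label{bound}
M>\left(\frac{1-\dot a(0)}{2}\right)^{3\gamma}m(0).
\end{equation}
The constant is optimal for both topologies, for each $\gamma\in(0,1)$ and each $\dot a(0)\in(-1,1)$.

(ii) In the spherical case, fix a solution of \eqref{fried} with $t_*<\infty$ for which \eqref{untrapped} holds at $R_c$. If $p/\rho\to\gamma$ as $\rho\to\infty$, then
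$$
\lim_{R_0\downarrow R_c}\frac{\ln M}{\ln(R_0-R_c)}=\frac{3(1+\gamma)}{1+3\gamma}.
$$
\end{thm}

For example, a toroidal or higher genus star released from rest always keeps more than one eighth of its mass. If $p\leq\rho/3$, it keeps more than one half.

\begin{thm}\label{rocket}
Take a model in case (c) of Theorem \ref{fate}, and denote its ratio $p/\rho$ by $w_0(t)$. Let $\alpha:[0,t_*)\to\mathbb R^3$ be any smooth function with
\begin{equation}\label{small}
|\alpha(t)|\,f(R(t))<\min\left\{w_0,\tfrac12(1-w_0)\right\}.
\end{equation}
Then the metric \eqref{acc} below describes a perfect fluid ball with a regular centre and $0<p<\rho$. It matches a photon rocket and collapses to a black hole of the same mass $M$. If $\alpha\times\dot\alpha\neq0$ at some time, the matched spacetime has no Killing vectors.
\end{thm}

\begin{proposition}\label{incoming}
Let $\Lambda<0$, and consider an absorbing FLRW star of any of the three topologies satisfying \eqref{untrapped}. The matching holds on $[0,t_*)$, the $S_t$ become trapped, and the advanced time tends to a finite limit $v_*$. The mass is bounded if and only if
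\begin{equation}\label{soft}
\int^\infty\frac{p(\rho)}{\rho^2}\,d\rho<\infty .
\end{equation}
If \eqref{soft} fails, as it does for $p=\gamma\rho$, then every point $(v_*,r_*)$ with $r_*>0$ is a curvature singularity reached by a null geodesic in finite affine parameter.
\end{proposition}

The proofs rest on two lemmas.

\begin{lemma}\label{crunch}
(i) If $\Lambda<0$, then $t_*<\infty$. If $\dot a<0$ and $\rho>2\Lambda$ at some time, then both inequalities persist and $t_*<\infty$.

(ii) Let $t_*<\infty$ and $y=-1/\dot a$. Then $R_c<\infty$ and, as $t\to t_*$,
$$
a\to0,\qquad y\to0^+,\qquad \dot a^2\sim\tfrac13\rho a^2,\qquad I\leq\left(\tfrac12+o(1)\right)y .
$$
If also $w\to\gamma$, then $I/y\to2\gamma/(1+3\gamma)$ and $\ln y/\ln a\to(1+3\gamma)/2$.
\end{lemma}

\begin{proof}
(i) If $\Lambda<0$, then $\ddot a<\Lambda a/3$, and Sturm comparison bounds $t_*$. In the second case, $\ddot a<0$ and $\dot\rho>0$ as long as the inequalities hold. So they persist, and $a$ is concave and decreasing.

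(ii) We have $d\ln\rho/d\ln a\in(-6,-3)$. Hence $\rho$ is a smooth decreasing function of $a\in(0,\infty)$, and $\rho a^2\to\infty$ as $a\to0$. By \eqref{fried}, $|\dot a|\leq C(1+a)$ while $a$ is bounded away from zero. A finite $t_*$ therefore requires $\liminf a=0$. Since $\dot a$ cannot vanish for small $a$, we get $a\to0$ and $\dot a^2\sim\rho a^2/3\to\infty$. Then
$$
\dot y=\frac{\ddot a}{\dot a^2}=-\frac{1+3w+o(1)}{2a}.
$$
It follows that $dI/dy=2w/(1+3w)+o(1)$ and $d\ln y/d\ln a=(1+3w)/2+o(1)$. The remaining claims follow by integration, since $2w/(1+3w)<1/2$.
\end{proof}

\begin{lemma}\label{horizon}
If $\theta$ has a zero for an emitting star, then $t_*<\infty$, $\theta$ is negative after its first zero $t_H$, and (B1)--(B3) hold.
\end{lemma}

\begin{proof}
We claim that $t_*<\infty$ and that $\rho>2\Lambda$ for $t\geq t_H$. For $\Lambda<0$ this is clear. If $\Lambda\geq0$, then $b=1$ and $\dot a(t_H)=-f'/f<0$, so $\rho$ is increasing near $t_H$. If $\rho(t_H)\leq2\Lambda$, then \eqref{ode} would make $\mu\theta$ positive and increasing just before its zero, which is impossible. The claim now follows from Lemma \ref{crunch}(i).

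By \eqref{ode}, $\theta<0$ for $t>t_H$. With $r_H=r_\sigma(t_H)$, we also get
$$
\dot\theta(t_H)=-(1+w)\kappa,\qquad \kappa=\frac{r_H(\rho-2\Lambda)}{6}=\frac{M}{r_H^2}-\frac{\Lambda r_H}{3}>0 .
$$
By \eqref{conds}, $\chi|_\sigma=0$ at $t_H$. So $r_H$ is the horizon radius of the Kottler metric of mass $M$, and $\kappa$ is its surface gravity. As $t\uparrow t_H$,
$$
\dot u=\frac{1}{\kappa(t_H-t)}+O(1),\qquad \dot m=O(t_H-t).
$$
Thus $u\to\infty$, $t_H-t=O(e^{-\kappa u})$ and $m-M=O(e^{-2\kappa u})$. On the rays with $t<t_H$, $r=r_\sigma+\theta s\to\infty$. This proves (B1).

The future null expansions of $S_t$ are positive multiples of $\theta$ and $-\bar\theta$, where $\bar\theta=f'-\dot af=2f'-\theta$. If $b\geq0$, then $f'>0$, so $\bar\theta>0$ for $t\geq t_H$. If $b=-1$, then $\Lambda<0$, and \eqref{fried} and \eqref{conds} give
$$
\dot{\bar\theta}-wH\bar\theta=\frac{r_\sigma}{6}\big[(1+5w)\rho-2(1-w)\Lambda\big]>0,
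$$
so $\bar\theta>0$ at all times. In both cases $S_t$ is trapped for $t>t_H$. Its rays reach $r=0$ at the affine parameter $s=r_\sigma/|\theta|$, where $48m^2/r^6$ diverges. This proves (B3).

The function $t$ is continuous on the matched spacetime. It does not decrease along future causal curves, since it is a time function inside and $g^+(\partial_s,\cdot)=-B\,dt$ outside. For $t\geq t_H$, we have $2\dot r_\sigma=(1-w)\theta-(1+w)\bar\theta<0$. Hence $r\leq r_\sigma\leq r_H$ in that part of the exterior, and no causal curve from it reaches infinity. Every exterior point with $t<t_H$ lies on a ray that does. Together with the smoothness of \eqref{ext}, this proves (B2).
\end{proof}

\subsection{Spherical topology ($b=1$)}

The boundary is $R(t)=R_0-\int_0^tw\,a^{-1}dt$. We go through the cases of Theorem \ref{fate}.
\begin{itemize}
\item[(a)] Here $R$ reaches zero at some $t_e<t_*$, and $\theta\to1$ there. By Lemma \ref{horizon}, $\theta>0$ on $[0,t_e]$. So $u(t_e)$ is finite and $m(t_e)=0$. The curvature is bounded because $\rho$ is bounded and $r\geq r_\sigma$ in the exterior.
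\item[(b)] Here $R=I(t)\to0$. By Lemma \ref{crunch}, $\theta=f'-f/y\geq\frac12-o(1)$. So $\theta$ has no zero and $\dot u$ is bounded. Moreover, $\rho\to\infty$ and $m\sim af^3/(2y^2)=O(ay)\to0$.
\item[(c)] Here $f$ has a positive limit and $\dot a\to-\infty$. So $\theta\to-\infty$, and Lemma \ref{horizon} applies.
\item[(d)] Here $R>0$ for all $t$. A zero of $\theta$ would imply $t_*<\infty$, and so would $\Lambda<0$.
\end{itemize}

To prove Theorem \ref{mass}(ii), let $\delta=R_0-R_c$, so that $R=\delta+I(t)$. As $\delta\to0$, $\theta$ converges locally uniformly on $[0,t_*)$ to the positive function of case (b). Hence $t_H\to t_*$ and $R(t_H)\to0$. At $t_H$ we have $f/f'=y$, so $\delta+I\sim y$. By Lemma \ref{crunch},
$$
\delta\sim\frac{1+\gamma}{1+3\gamma}\,y(t_H).
$$
Also $2M=r_H(1-\Lambda r_H^2/3)\sim a(t_H)y(t_H)$. Therefore $\ln M/\ln\delta\to1+2/(1+3\gamma)$, as claimed.

\subsection{Toroidal and higher genus topologies ($b=0,-1$)}

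Now $k=-1$ and $\Lambda<0$. By Lemma \ref{crunch}, $t_*$ and $R_c$ are finite, so $R$ has a finite limit. Since $f=e^R$ or $\cosh R$ has no zeros, $\theta=f'+\dot af\to-\infty$. Lemma \ref{horizon} then completes the proof of Theorem \ref{fate}.

For Theorem \ref{mass}(i), we use $z=-\dot a$ as the variable. It increases from $z_0\in(-1,1)$, and $z<f'/f\leq1$ for $t<t_H$. By \eqref{fried},
$$
1-z^2=\frac{a^2}{3}(|\Lambda|-\rho),\qquad \frac{dt}{a}=\frac{J\,dz}{1-z^2},\qquad J=\frac{2(|\Lambda|-\rho)}{2|\Lambda|+(1+3w)\rho}\in(0,1).
$$
Integrating the second equation in \eqref{ode}, we obtain
\begin{equation}\label{loss}
\ln\frac{m(0)}{M}=3\int_{z_0}^{z(t_H)}wJ\,\frac{f'/f-z}{1-z^2}\,dz<3\gamma\int_{z_0}^1\frac{dz}{1+z}=3\gamma\ln\frac{2}{1+z_0},
\end{equation}
which is \eqref{bound}.

To see that the constant is optimal, take $p=\gamma\rho$ and first $b=0$. Then $f'/f=z(t_H)=1$. Let $\rho(0)\to0$ with $z_0$ fixed, so that $a(0)$ stays bounded. At fixed $z<1$, we have $a^2\geq3(1-z^2)/|\Lambda|$. Hence $\rho=\rho(0)(a(0)/a)^{3(1+\gamma)}\to0$ and $J\to1$. By dominated convergence, the two sides of \eqref{loss} have the same limit. For $b=-1$, fix $a(t)$ and let $R_0\to\infty$. Then $f'/f\geq\tanh(R_0-R_c)\to1$, so the first integral in \eqref{loss} tends to its value for $b=0$. This completes the proof of Theorem \ref{mass}.

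\begin{remark}
For $b=0$, the star $R\leq R(t)$ has a cusp of finite volume. For $b=-1$, a compact star is obtained by keeping only $|R|\leq R(t)$ and attaching an exterior to each face. Since $2\sinh R=\theta+\bar\theta>0$ for $t\leq t_H$, the two faces can meet only inside the black hole.
\end{remark}

\subsection{Collapse without symmetry}

We now prove Theorem \ref{rocket}. We keep the functions $a$, $H$, $\rho$ and $R(t)$ of the given spherical model, and write $g_k=dR^2+f^2h_1$. For $\omega$ in the unit sphere of $\mathbb R^3$, put
$$
Y=\alpha(t)\cdot\omega,\qquad \psi=f(R)\,Y .
$$
The Hessian of $Y$ on the sphere is $-Yh_1$, and the Hessian of $\psi$ for $g_k$ is $-k\psi g_k$. Define the vector field
$$
X=\xi Y\partial_R+\eta\,\mathrm{grad}_{h_1}Y,\qquad \xi=H\int_{R(t)}^Rf\,dR-\frac{f(R(t))}{a},\qquad \eta=\frac{f'}{f}\xi-\xi' .
$$
The radial, angular and mixed components of $\frac12\mathcal L_Xg_k$ are
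$$
\xi'Y,\qquad (ff'\xi-f^2\eta)Yh_1,\qquad \tfrac12(\xi+f^2\eta')\,dY .
$$
Since $\xi'=Hf$ and $ff''-f'^2=-1$, we have $\eta'=-\xi/f^2$. Therefore $\mathcal L_Xg_k=2H\psi g_k$. Being a conformal Killing field in three dimensions, $X$ extends smoothly to $R=0$ by Liouville's theorem.

On $R\leq R(t)$, consider the metric
\begin{equation}\label{acc}
g^-=-(1+\psi)^2dt^2+a^2(g_k)_{ij}(dx^i-X^idt)(dx^j-X^jdt).
\end{equation}
It has $N=1+\psi$ and $U=N^{-1}(\partial_t+X)$. Its slices have curvature $K=k/a^2$ and second fundamental form
$$
\frac{1}{2N}(\partial_t+\mathcal L_X)(a^2g_k)=H\hat g .
$$
Also $D^2N=(K-KN)\hat g$. By Section \ref{secint}, \eqref{acc} is a conformally flat perfect fluid solution with density $\rho$. Comparing \eqref{efe} with $\dot H=K-\frac12(1+w_0)\rho$ gives
$$
B=1+w_0,\qquad p=\frac{w_0-\psi}{1+\psi}\,\rho .
$$
As $f$ is increasing, \eqref{small} ensures $N>0$ and $0<p<\rho$ throughout the ball.

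The spheres $R=R(t)$ are umbilic. With $e=a^{-1}\partial_R$, the vector $Z$ in \eqref{LZ} satisfies, on these spheres,
$$
Z(R)=\xi Y+\frac{\psi-w_0}{a}=-\frac{w_0}{a}=\dot R .
$$
So it is tangent to $\sigma$, and Theorem \ref{match} applies. With $r_\sigma=af$, the functions $c$, $\theta$, $u$ and $m$ of $t$ are those of the spherical model. Moreover $\beta-j=\psi\vartheta$, and \eqref{chi} becomes the photon rocket
$$
\chi=1+\frac{2\theta^2\,\alpha\cdot\omega}{a(1+w_0)}\,r-\frac{2m}{r}-\frac{\Lambda}{3}r^2,
$$
where $\omega$ is the point at which the ray leaves the star. The new term is $O(\theta^2)=O(e^{-2\kappa u})$. Since $\partial_th=2\psi\vartheta h$, the metrics $h$ converge at the same rate to a round metric. The rest of the proof of Lemma \ref{horizon} is unchanged, so (B1)--(B3) hold.

Finally, let $\zeta\neq0$ be a Killing vector of the matched spacetime. Its local flow preserves the fluid region, and hence $\sigma$, $\rho$ and $p$. As $\rho$ is not constant on any interval, $\zeta(t)=0$. So $\zeta$ is tangent to the $S_t$ and commutes with $Z$. It cannot vanish identically on one $S_t$, for it would then vanish on the hypersurface $\sigma$, and hence everywhere.

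Wherever $\alpha\neq0$, $\zeta$ is therefore a rotation of $S_t$ preserving $p$, and its zeros are $\omega=\pm\alpha/|\alpha|$. These zeros are transported by $Z$. But the angular part of $Z$ is $\eta\,\mathrm{grad}_{h_1}Y$, which vanishes at those points. Thus $\alpha/|\alpha|$ is locally constant, and $\alpha\times\dot\alpha$ vanishes identically. This proves Theorem \ref{rocket}.

\subsection{Incoming radiation}

It remains to prove Proposition \ref{incoming}. Now $\varepsilon=1$ and $\theta(0)<0$. Since $\Lambda<0$, \eqref{ode} keeps $\theta$ negative. The radius $R$ increases and is bounded by $R_0+R_c$.

For $k=1$, we must exclude $R\to\pi$. If this happened before $t_*$, then $\theta\to1$. If it happened at $t_*$, then $\pi-R=I$ and $\theta=-f'-f/y\geq\frac12-o(1)$. Both contradict $\theta<0$.

So in all cases $f$ has a positive limit at $t_*$, and $\dot af\pm f'\to-\infty$. Hence the $S_t$ become trapped, $\dot v=(1+w)/|\theta|$ is bounded, and $v_*<\infty$. The mass is $m=\rho a^3f^3/6$, and
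$$
d\ln(\rho a^3)=\frac{p\,d\rho}{\rho(\rho+p)} .
$$
Since $\rho<\rho+p<2\rho$, it is bounded exactly when \eqref{soft} holds.

Even when $m\to\infty$, we have $m\dot v=O(a|\dot a|)$ by Lemma \ref{crunch}, so $\int^{v_*}m\,dv<\infty$. By Carath\'eodory's existence theorem, the equation $dr/dv=\chi/2$ for outgoing null geodesics has a solution with $r\to r_*$ as $v\to v_*$, for any $r_*>0$. Near $v_*$ it lies outside the star, because $r_\sigma\to0$. Its affine parameter $\tau$ satisfies $d\tau/dv=\exp\left(\frac12\int\partial_r\chi\,dv\right)$, which is bounded. Along it, $48m^2/r^6\to\infty$. This completes the proof.

\section{Conclusions}

Theorem \ref{match} extends the matching theorem of \cite{MO} from FLRW to conformally flat perfect fluid interiors, from Vaidya to Robinson-Trautman exteriors, and from symmetric to arbitrary timelike boundaries. For closed boundaries of positive genus, the Vaidya exterior is forced. For spherical boundaries it is not, and Theorem \ref{rocket} gives collapsing models with three free functions.

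The end states of FLRW stars are listed in Table \ref{summary}. They hold for every barotropic equation of state with $0<p<\rho$. The black holes formed by emitting stars have finite mass, a regular event horizon and an exterior that exists for infinite retarded time.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Star & Condition & End state\\
\hline
Emitting, genus $\geq1$ & none & black hole obeying \eqref{bound}\\
\hline
Emitting, spherical & $R_0<R_c$ & complete evaporation\\
 & $R_0=R_c$, $t_*<\infty$ & naked singularity\\
 & $R_0>R_c$, $t_*<\infty$ & black hole\\
 & $R_0\geq R_c$, $t_*=\infty$ & no collapse\\
\hline
Absorbing, $\Lambda<0$ & \eqref{soft} holds & trapped, finite mass\\
 & \eqref{soft} fails & exterior singular at $v_*$\\
\hline
\end{tabular}
\caption{End states of FLRW stars satisfying \eqref{untrapped}.}\label{summary}
\end{table}

These models have limitations. The radiation is treated as null dust and, for $\Lambda<0$, it leaves through infinity without reflection. The luminosity is fixed by the matching, and not by a model of the surface. The non-symmetric interiors have uniform density and non-uniform pressure, so they are not barotropic. Finally, we have not studied stability, and the exponent in Theorem \ref{mass} is established only within the FLRW family.

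\begin{thebibliography}{99}
\bibitem{OS} J. R. Oppenheimer and H. Snyder, Phys. Rev. \textbf{56} (1939) 455.
\bibitem{SM} W. L. Smith and R. B. Mann, Phys. Rev. D \textbf{56} (1997) 4942.
\bibitem{MNT} F. C. Mena, J. Nat\'ario and P. Tod, Adv. Theor. Math. Phys. \textbf{12} (2008) 1163.
\bibitem{Sen} J. M. M. Senovilla, \emph{Black hole formation by incoming electromagnetic radiation}, arXiv:1408.2778.
\bibitem{FJLS} F. Fayos, X. Ja\'en, E. Llanta and J. M. M. Senovilla, Class. Quantum Grav. \textbf{8} (1991) 2057; Phys. Rev. D \textbf{45} (1992) 2732.
\bibitem{FST} F. Fayos, J. M. M. Senovilla and R. Torres, Phys. Rev. D \textbf{54} (1996) 4862.
\bibitem{MO} F. C. Mena and J. M. Oliveira, \emph{Radiative gravitational collapse to spherical, toroidal and higher genus black holes}, arXiv:1710.03721.
\bibitem{Israel} W. Israel, Phys. Lett. A \textbf{24} (1967) 184.
\bibitem{FMS} F. Fayos, M. M. Mart\'in-Prats and J. M. M. Senovilla, Class. Quantum Grav. \textbf{12} (1995) 2565.
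\bibitem{NL} S. Nasereldin and K. Lake, \emph{Constructing maximal extensions of the Vaidya metric in Israel coordinates: I}, arXiv:2307.06139.
\bibitem{PL} R. Pim and K. Lake, Phys. Rev. D \textbf{31} (1985) 233.
\bibitem{Kin} W. Kinnersley, Phys. Rev. \textbf{186} (1969) 1335.
\bibitem{Pod} J. Podolsk\'y, \emph{Photon rockets in (anti-)de Sitter universe}, arXiv:0806.2966.
\bibitem{Le} A. T. Le, \emph{Radiative steering of warp shells}, arXiv:2606.22531.
\bibitem{Mars} M. Mars, Class. Quantum Grav. \textbf{18} (2001) 3645.
\bibitem{Stephani} H. Stephani, Commun. Math. Phys. \textbf{4} (1967) 137.
\bibitem{Exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press, 2003, Chapters 28 and 37.
\bibitem{GP} J. B. Griffiths and J. Podolsk\'y, \emph{Exact Space-Times in Einstein's General Relativity}, Cambridge University Press, 2009, Chapter 19.
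\bibitem{MS} M. Mars and J. M. M. Senovilla, Class. Quantum Grav. \textbf{10} (1993) 1865.
\end{thebibliography}

\end{document}
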